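# The Onset of Global Chaos in a Parametric Resonator beyond the Melnikov Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how damping shifts the onset of cross-well chaos in a parametric resonator with a detuned direct drive. For weak damping the onset is sharp: below it each well traps its trajectories, and above it the wells can be visited in any order. We prove that the ratio of this exact threshold to the Melnikov amplitude is a convergent series in the *square* of the scaled damping, and we obtain the leading correction in quadratures at arbitrary pump detuning. At the operating point of a recent experiment, this correction is about $-0.35\%$. A closed-form expression for the residence-time exponent reproduces the value $0.824$ previously found numerically.

---

A driven bistable system can move irregularly for a very long time without changing state. Whether it can reach the other state is decided by the stable and unstable manifolds of the saddle orbit between them. Damping pulls these manifolds apart, and a periodic drive makes them undulate. The drive amplitude at which they first touch opens a passage between the states.

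The classical estimate of this amplitude is Melnikov's, which Holmes applied to a particle in a double well [1,2]. Shachar, Margiani, Eichler, and Shoshani recently realized a double well in the rotating frame of a micromechanical parametric resonator [3]. They obtained an elementary Melnikov threshold at zero pump detuning and found that two single-well chaotic attractors merge within about 1% of it in simulations and 3% in the experiment. Merging has since also been observed with a modulated pump [4].

This accuracy needs an explanation, because Melnikov's method is a first-order expansion and its small parameter equals $0.428$ in Ref. [3]. Related rotating-frame analyses also work at first order. They include the early study of combined parametric and external excitation by Yagasaki, Sakata, and Kimura [5] and recent work on stiffness modulation [6,7] and pulses [8]. General theory provides tangency curves in the damping–forcing plane [9], recursions for higher Melnikov functions [10,11], and all-order expansions for subharmonic orbits [12]. To our knowledge, the error of the resonator's threshold has not been determined.

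In this Letter, we determine it. We show that time reversal removes every odd-order relative correction, and we calculate the first surviving one. We also prove that the resulting threshold is a lower bound for attractor merging, and we calculate the residence-time exponent analytically. All proofs are in the Supplemental Material (SM).

With $z=Q+iP$, the slow-flow equations of Ref. [3], whose Hamiltonian is that of Marthaler and Dykman [13], read

$$
i\dot z=(|z|^2-\mu)z-\bar z-i\Gamma z+iF e^{-i(\Delta\tau+\theta)} . \tag{1}
$$

Here $\mu$ is the pump detuning, $\Gamma$ is the scaled damping, and $F$, $\Delta$, and $\theta$ are the amplitude, signed detuning, and phase of the direct drive. Reference [3] uses $\theta=\pi/2$.

For $\Gamma=F=0$, the separatrices are $\pm z_0$, with

$$
z_0=\begin{cases}
\beta\,\operatorname{sech}(\beta\tau+i\phi), & \beta=\sqrt{1-\mu^2},\ \ \phi=\tfrac12\arccos(-\mu), & |\mu|<1,\\[2pt]
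-i\beta\tanh(\beta\tau+i\phi), & \beta=\sqrt{\mu-1},\ \ \tan2\phi=-\beta, & \mu>1 .
\end{cases} \tag{2}
$$

For $|\mu|<1$, they are the two loops of the double well. For $\mu>1$, they connect the saddles $\pm i\beta$, and the two roots $\phi\in(-\pi/2,\pi/2)$ give an outer and an inner arc.

The first-order energy balance along $z_0$ involves the integrals

$$
I_1=2(\beta+2\mu\phi),\qquad
I_2=\pi\Delta\, e^{\phi\Delta/\beta}\times
\begin{cases}\operatorname{sech}(\pi\Delta/2\beta),&|\mu|<1,\\ \operatorname{csch}(\pi\Delta/2\beta),&\mu>1,\end{cases} \tag{3}
$$

and gives the Melnikov amplitude

$$
F_{\rm M}=\Gamma|\kappa|,\qquad \kappa=I_1/I_2 . \tag{4}
$$

At $\mu=0$, this is the formula of Ref. [3]. For $0<|\mu|<1$, it corrects the digamma expression given there (SM, Sec. I). In view of Ref. [5], we claim no priority for the first-order criterion. Our results concern the exact threshold.

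**Theorem 1.** *Fix a separatrix from Eq. (2), a detuning $\Delta\neq0$, and a number $X>1$. There is $\Gamma_0>0$ such that the following holds for $0<\Gamma<\Gamma_0$ and $0\le F\le XF_{\rm M}$.*

*(i) On their first passage along $z_0$, the stable and unstable manifolds are disjoint for $F<F_{\rm c}$, have a quadratic tangency at $F=F_{\rm c}$, and cross transversally for $F>F_{\rm c}$. The threshold is given by a convergent series without odd powers,*

$$
F_{\rm c}=F_{\rm M}\left(1+C\,\Gamma^2+C_4\Gamma^4+\cdots\right). \tag{5}
$$

*(ii) For $F>F_{\rm c}$, the dynamics contain a horseshoe. If $|\mu|<1$, every prescribed sequence of left and right loops is followed by some trajectory.*

*(iii) For $F<F_{\rm c}$ and $|\mu|<1$, there are two disjoint, periodically moving regions, within $O(\Gamma)$ of the two wells, that no trajectory can leave. Attractors contained in these regions cannot merge below $F_{\rm c}$.*

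The odd powers are absent because reflecting $P$ and reversing time changes the signs of both damping and drive. This operation exchanges the two manifolds and therefore preserves their tangency. The relative error of the Melnikov amplitude is thus $O(\Gamma^2)$, whereas first-order theory guarantees only $O(\Gamma)$.

To state the coefficient $C$, let $f=e^{-i\Delta\tau}$, $\langle u,v\rangle=\operatorname{Re}\int_{-\infty}^{\infty}\bar u v\,d\tau$, and

$$
Lv=i\dot v+(\mu-2|z_0|^2)v+(1-z_0^2)\bar v,\qquad
N(u,v)=z_0(u\bar v+\bar uv)+\bar z_0uv .
$$

Let $z_1$ and $y$ be the bounded solutions of

$$
Lz_1=i(\kappa f-z_0),\qquad Ly=f \tag{6}
$$

that are real at $\tau=0$. Both are given by explicit quadratures in the SM.

**Theorem 2.** *With $\psi=\dot z_1+2\tau\dot z_0-\kappa\Delta y$,*

$$
C=\frac{R_0}{I_1}-\frac{R_1^2}{2I_1^2}, \tag{7}
$$

*where*

$$
R_0=\langle\psi,\,N(z_1,z_1)-iz_1\rangle+\langle\dot z_0,\,|z_1|^2z_1\rangle,\qquad R_1=\kappa\langle\psi,f\rangle .
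$$

*For $\mu=0$,*

$$
\lim_{\Delta\to0}\Delta^2C=-\left(2-\frac{12}{\pi^2}+\frac{32}{\pi^4}\right)\approx-1.11 . \tag{8}
$$

Equation (7) requires only the linear response along the separatrix. Equation (8) shows that the order $\Gamma^2$ cannot be improved in general. It also shows that, for slow drives, cross-well chaos begins below the Melnikov amplitude.

At the operating point of Ref. [3], $\mu=0$ and $\Delta=2.014$, the two terms of Eq. (7) are small and partly cancel. A hand quadrature, tabulated in the SM, gives $C\approx0.048-0.067=-0.019$, so that

$$
F_{\rm c}\approx0.770\,\Gamma\left[1-0.019\,\Gamma^2+O(\Gamma^4)\right]. \tag{9}
$$

At $\Gamma=0.428$, a first-order correction could have been tens of percent. That term vanishes identically, and the next one is only $-0.35\%$.

We turn to the mean residence time above a merging crisis at $F_{\rm cr}$, which scales as $(F-F_{\rm cr})^{-\eta}$. For a homoclinic crisis, Grebogi et al. [14] give $\eta=\ln|\beta_s|/(2\ln|\beta_u\beta_s|)$, where $\beta_{u,s}$ are the Floquet multipliers of the mediating saddle orbit. Reference [3] evaluates them numerically for the central saddle. For $|\mu|<1$ and any $0<\Gamma<\beta$, we find

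$$
\eta=\frac14+\frac{\sigma}{4\Gamma},\qquad
\sigma^2=\beta^2-4F^2\,\frac{\Delta-\mu-\mu\left[1+\Gamma^2+(\Delta-\mu)^2\right]}{(\Delta^2+\beta^2-\Gamma^2)^2+4\Delta^2\Gamma^2}+O(F^4). \tag{10}
$$

At the same operating point, with $F=0.330$, the displayed terms give $\sigma=0.983$ and $\eta=0.824$. Reference [3] reports $0.824$ from its numerical Floquet calculation and $0.815$ from its experiment.

Our results turn the Melnikov estimate into the first term of a convergent expansion of a sharp transport threshold, and they indicate why that term works so well in the experiment. The absence of odd corrections extends to modulated pumps and stiffnesses [4,6] (SM, Sec. II). Two questions remain open. We have not estimated $\Gamma_0$, so using Eq. (9) at $\Gamma=0.428$ is an extrapolation. We have also not shown that the attractors merge *at* $F_{\rm c}$. The simulated crisis of Ref. [3] lies about 1% above $F_{\rm M}$, and this offset may come from higher orders or from a gap between tangency and crisis.

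**Data Availability Statement**

No experiments or simulations were performed. Measured and simulated values are quoted from Ref. [3].

---

# Supplemental Material

## I. Separatrix trajectories and energy balance

For $|\mu|<1$, put $\xi=\beta\tau+i\phi$. Substitution of Eq. (2) into the conservative equation is checked with

$$
\cosh\bar\xi=-\mu\cosh\xi-i\beta\sinh\xi,\qquad \cosh^2\xi-\beta^2=\mu^2\cosh^2\xi+\beta^2\sinh^2\xi .
$$

For $\mu>1$, $z_0$ is a Möbius function of $e^{2\beta\tau}$ that joins $\pm i\beta$ through $\beta\tan\phi=1\pm\sqrt\mu$. It therefore lies on the circle $|z-1|^2=\mu$. On this circle the conservative equation becomes $i\dot z=z^2+\beta^2$, which $z_0$ solves.

In all cases $\bar z_0(-\tau)=z_0(\tau)$ and $i\dot z_0(0)>0$. Moreover, $|\dot z_0|$ is bounded above and below by positive multiples of $e^{-\lambda|\tau|}$, where $\lambda=\beta$ for $|\mu|<1$ and $\lambda=2\beta$ for $\mu>1$.

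Define

$$
I_1=-\langle\dot z_0,iz_0\rangle=-\int\operatorname{Im}(\bar z_0\,dz_0),\qquad I_2=i\int\dot z_0e^{i\Delta\tau}d\tau .
$$

For $|\mu|<1$, the angle $\varphi=\arg z_0$ runs from $\phi$ to $-\phi$, and $|z_0|^2=2(\mu+\cos2\varphi)$. For $\mu>1$, we have $\operatorname{Im}(\bar z\,dz)=dP+\mu\,d\arg(z-1)$, and the two increments are $-2\beta$ and $-4\phi$. Both cases give $I_1=2\beta+4\mu\phi$. This is positive on the loops, where it is twice the enclosed area, and on the outer arc. It is negative on the inner arc, because $\beta<(1+\beta^2)\arctan\beta$.

For $I_2$, we shift the contour to real $\xi$. No pole is crossed, since $|\phi|<\pi/2$, and the shift produces the factor $e^{\phi\Delta/\beta}$. The transforms

$$
\int e^{ik\xi}\operatorname{sech}\xi\,d\xi=\pi\operatorname{sech}\frac{\pi k}{2},\qquad \int e^{ik\xi}\operatorname{sech}^2\xi\,d\xi=\pi k\operatorname{csch}\frac{\pi k}{2}
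$$

then give Eq. (3). In particular, $I_2$ is real and nonzero, so

$$
\langle\dot z_0,if\rangle=-I_2,\qquad\langle\dot z_0,f\rangle=0. \tag{S1}
$$

At fixed $\Delta/\beta$, the digamma expression of Ref. [3] makes $I_2/\beta$ the modulus of a linear combination of $\sqrt{1-\mu}\propto\cos\phi$ and $\sqrt{1+\mu}\propto\sin\phi$. The integral is instead proportional to $e^{\phi\Delta/\beta}$, so the two cannot agree on any interval of $\mu$.

## II. Exact splitting of the manifolds

We construct the manifolds as bounded solutions on half-lines, following the approach of Refs. [9,15].

### A. Linear response along the separatrix

We have $L\dot z_0=0$ and the identity

$$
\operatorname{Re}(\bar u\,Lv-\bar v\,Lu)=-\frac{d}{d\tau}\operatorname{Im}(\bar uv). \tag{S2}
$$

Write $v=\dot z_0\delta$, where $\delta=a+ib/|\dot z_0|^2$ with real $a$ and $b$. Then

$$
Lv=i\dot z_0\dot\delta+(1-z_0^2)\dot{\bar z}_0(\bar\delta-\delta).
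$$

Together with Eq. (S2) for $u=\dot z_0$, this shows that $Lv=g$ is equivalent to

$$
\dot b=-\operatorname{Re}(\dot{\bar z}_0g),\qquad
\dot a=wb+\operatorname{Im}\frac{g}{\dot z_0},\qquad
w=2\operatorname{Re}\frac{1-z_0^2}{\dot z_0^2}. \tag{S3}
$$

The value $v(0)$ is real exactly when $a(0)=0$. Boundedness of $v$ forces $b\to0$ at infinity. Hence, on each half-line $\pm\tau\ge0$, the only possible bounded solution with real $v(0)$ is

$$
b_\pm(\tau)=\int_\tau^{\pm\infty}\operatorname{Re}(\dot{\bar z}_0g)\,d\tau',\qquad
a_\pm(\tau)=\int_0^\tau\left(wb_\pm+\operatorname{Im}\frac{g}{\dot z_0}\right)d\tau'. \tag{S4}
$$

We denote it by $G_\pm g$. Since $w=O(e^{2\lambda|\tau|})$, it has three properties.

(a) Bounded $g$ gives $b=O(e^{-\lambda|\tau|})$ and $a=O(e^{\lambda|\tau|})$. Thus $G_\pm$ is a bounded operator in the supremum norm.

(b) If $g=O(e^{-\lambda|\tau|})$, then $b=O(e^{-2\lambda|\tau|})$ and $a=O(|\tau|)$. Every bounded solution differs from $G_\pm g$ by a real multiple of $\dot z_0$, and is therefore $O((1+|\tau|)e^{-\lambda|\tau|})$.

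(c) The mismatch at the origin is $b_+(0)-b_-(0)=\langle\dot z_0,g\rangle$.

By Eq. (S1) and $\kappa I_2=I_1$, the mismatch vanishes for both sources in Eq. (6). Equation (S4) therefore gives $z_1$ and $y$ on the whole line.

### B. The splitting function and its symmetry

With $z=z_0+v$, Eq. (1) becomes

$$
Lv=g(v)\equiv-i\Gamma(z_0+v)+iFe^{-i\theta}f+N(v,v)+|v|^2v. \tag{S5}
$$

By (a) and the analytic implicit function theorem, $v=G_\pm g(v)$ has a unique small bounded solution $v_\pm$ for small $(\Gamma,F)$. It is real analytic in $(\theta,\Gamma,F)$ with values in the bounded continuous functions, and $2\pi$-periodic in $\theta$.

The solutions $z_\pm=z_0+v_\pm$ remain near a hyperbolic saddle as $\tau\to\pm\infty$. They therefore lie on the stable and unstable manifolds, respectively, of the perturbed saddle orbits. The graphs $Q=z_\pm(0;\theta)$ are the first traces of these manifolds on the section $P=0$ near $z_0(0)$. Define

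$$
D(\theta,\Gamma,F)=|\dot z_0(0)|\,[z_+(0)-z_-(0)]=\langle\dot z_0,g(v_\pm)\rangle, \tag{S6}
$$

where the second equality is (c), with $v_\pm$ used on its own half-line. To first order, $D=\Gamma I_1-FI_2\cos\theta$.

If $z(\tau)$ solves Eq. (1) with parameters $(\theta,\Gamma,F)$, then $\bar z(-\tau)$ solves it with $(-\theta,-\Gamma,-F)$. This map fixes $z_0$ and the section, and it exchanges the half-lines. Uniqueness of $v_\pm$ gives

$$
D(-\theta,-\Gamma,-F)=-D(\theta,\Gamma,F). \tag{S7}
$$

### C. The tangency threshold

Set $F=\Gamma\kappa x$, so that $x=|F|/F_{\rm M}\in[0,X]$. A negative $F$ is equivalent to shifting $\theta$ by $\pi$. Since $D(\theta,0,0)=0$, the function

$$
d(\theta,x,\Gamma)=\frac{D(\theta,\Gamma,\Gamma\kappa x)}{\Gamma I_1}=1-x\cos\theta+O(\Gamma)
$$

is analytic, including at $\Gamma=0$. The remainder and its first two derivatives are uniformly $O(\Gamma)$.

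Let $\Gamma$ be small. For $x\le1/2$, we have $d>0$. For $1/2\le x\le X$, $d$ has exactly two critical points in $\theta$: a positive maximum near $\pi$ and a nondegenerate minimum near $0$. The minimum value is $1-x+O(\Gamma)$, and its $x$-derivative is $-1+O(\Gamma)$.

There is consequently a unique $x_{\rm c}(\Gamma)$ such that $d$ has no zero for $x<x_{\rm c}$, one double zero $\theta_{\rm c}$ at $x=x_{\rm c}$, and two simple zeros for $x>x_{\rm c}$. The flow is transverse to the section, so simple zeros are transverse intersections and the double zero is a quadratic tangency.

The pair $(\theta_{\rm c},x_{\rm c})$ solves $d=\partial_\theta d=0$. The Jacobian of this system with respect to $(\theta,x)$ is nonsingular at $(\theta,x,\Gamma)=(0,1,0)$, so the solution is analytic in $\Gamma$. By Eq. (S7), $d(-\theta,x,-\Gamma)=d(\theta,x,\Gamma)$. Uniqueness then makes $x_{\rm c}$ even and $\theta_{\rm c}$ odd. This proves Theorem 1(i). ∎

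The argument uses only analyticity, Eq. (S7), and a first-order splitting $\Gamma I_1-FI_2\cos\theta$ with $I_1I_2\ne0$. Whenever the corresponding integrals are nonzero, it therefore also covers the drives $F\sin(\Delta\tau+\theta)z$ and $F\sin(\Delta\tau+\theta)\bar z$, and nonlinear damping proportional to $\Gamma$.

## III. Global transport and trapping regions

**Above the threshold.** Equation (1) is invariant under $(z,\theta)\mapsto(-z,\theta+\pi)$. For $F>F_{\rm c}$, there are thus transverse connections along both $z_0$ and $-z_0$.

We use the Smale–Birkhoff theorem [2]: near a hyperbolic fixed point and finitely many transverse homoclinic orbits to it, there is a hyperbolic invariant set whose orbits follow them in every prescribed order. For $|\mu|<1$, we apply it to the stroboscopic map and the two loops. For $\mu>1$, the two connections form a transverse heteroclinic cycle, which yields transverse homoclinic orbits by the $\lambda$-lemma [2]. This proves Theorem 1(ii). ∎

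**Below the threshold.** Let $|\mu|<1$ and $F<F_{\rm c}$. Since $I_1>0$, we have $z_+(0)>z_-(0)$ at every drive phase. At each instant, form a closed curve from three pieces, as in the gate construction of Ref. [16]:

1. the unstable manifold, from the saddle orbit to the section;
2. the segment of the section from $z_-(0)$ to $z_+(0)$;
3. the stable manifold, back to the saddle orbit.

The two arcs are $O(\Gamma)$-close in $C^1$ to the upper and lower halves of the right loop [2]. Those halves meet transversally at the saddle, reach the section transversally from opposite sides, and are otherwise disjoint. The curve is therefore simple and bounds a region close to the right well.

No trajectory can cross either invariant manifold. Because $z_+(0)>z_-(0)$, the region lies on the side $P<0$ of the connecting segment, and $\dot P<0$ on that segment. Trajectories can thus cross the boundary only inward.

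The inversion symmetry gives a second region around the left well. The two regions occupy opposite sectors near the saddle and lie near different loops elsewhere, so they are disjoint. This proves Theorem 1(iii). ∎

## IV. The leading correction

Insert $x=1+c\Gamma^2$ and $\theta=\vartheta\Gamma$, with $c$ and $\vartheta$ free. By Eq. (S7), $D$ is then odd in $\Gamma$. Its linear term vanishes, so $D=D_3\Gamma^3+O(\Gamma^5)$.

Expand $v_\pm=\Gamma z_1+\Gamma^2z_2+\cdots$. Since $D=O(\Gamma^3)$, the first two coefficients match at $\tau=0$ and are bounded solutions on the whole line. The first is the function in Eq. (6). The second satisfies

$$
Lz_2=N(z_1,z_1)-iz_1+\kappa\vartheta f. \tag{S8}
$$

The third-order term of Eq. (S6) is

$$
D_3=\left\langle\dot z_0,\;2N(z_1,z_2)-iz_2+|z_1|^2z_1\right\rangle-I_1\left(c-\tfrac12\vartheta^2\right). \tag{S9}
$$

We eliminate $z_2$ by the adjoint argument familiar from the $2n+1$ rule of perturbation theory. Differentiating Eq. (6) gives

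$$
L\dot z_1=2N(\dot z_0,z_1)+\kappa\Delta f-i\dot z_0 .
$$

Also $L(\tau\dot z_0)=i\dot z_0$ and $Ly=f$. Hence

$$
L\psi=2N(\dot z_0,z_1)+i\dot z_0. \tag{S10}
$$

The function $\psi$ is bounded, so it decays exponentially by (b). Equation (S2) then gives $\langle L\psi,z_2\rangle=\langle\psi,Lz_2\rangle$. The expression $\operatorname{Re}[\bar u_1N(u_2,u_3)]$ is symmetric in its three arguments. Therefore

$$
\langle\dot z_0,\,2N(z_1,z_2)-iz_2\rangle=\langle L\psi,z_2\rangle=\langle\psi,\,N(z_1,z_1)-iz_1+\kappa\vartheta f\rangle ,
$$

and

$$
D_3=R_0+R_1\vartheta+\tfrac12I_1\vartheta^2-I_1c .
$$

By Sec. II C, the tangency has $x_{\rm c}=1+C\Gamma^2+O(\Gamma^4)$ and $\theta_{\rm c}=\vartheta\Gamma+O(\Gamma^3)$ for some $\vartheta$. The conditions $D=\partial_\theta D=0$ require $D_3=\partial_\vartheta D_3=0$ at $c=C$. They give $\vartheta=-R_1/I_1$ and Eq. (7). ∎

We may add any real multiple $k\dot z_0$ to $z_1$ without changing $C$. Doing so corresponds to using the section $P=k\Gamma\operatorname{Im}\dot z_0(0)$, which preserves Eq. (S7), each step above, and the tangency amplitude.

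## V. Evaluation at zero pump detuning

For $\mu=0$, put

$$
s=\operatorname{sech}2\tau,\quad h=\tanh2\tau,\quad r=\sqrt{2s},\quad \varphi=-\arctan\tanh\tau,\quad\Theta=\Delta\tau+3\varphi .
$$

Then $z_0=re^{i\varphi}$, $\dot z_0=-ire^{3i\varphi}$, $e^{2i\varphi}=s-ih$, $w=1$, and $I_1=2$.

### A. The slow-drive limit

The integrand of $\langle\dot z_1,N(z_1,z_1)\rangle+\langle\dot z_0,|z_1|^2z_1\rangle$ is the derivative of $|z_1|^2\operatorname{Re}(\bar z_0z_1)$, which vanishes at infinity. Thus

$$
R_0=\langle2\tau\dot z_0-\kappa\Delta y,\,N(z_1,z_1)\rangle-\langle\psi,iz_1\rangle. \tag{S11}
$$

As $\Delta\to0$, $\kappa\Delta\to2/\pi$. The functions $y_0=1-z_0^2=-e^{4i\varphi}$ and $u=-iy_0$ satisfy $Ly_0=1$ and $Lu=i$. Replace $z_1$ by $z_1-\kappa\dot z_0/\sqrt2$, as allowed by Sec. IV. Equation (S4) then gives the pointwise limits

$$
y\to y_0,\qquad z_1/\kappa\to u,\qquad\psi/\kappa\to\dot u .
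$$

The bounds (a) and (b) hold uniformly for these functions, so dominated convergence applies. With $N(u,u)=r(2e^{i\varphi}-e^{7i\varphi})$, we obtain

$$
\begin{aligned}
\langle2\tau\dot z_0,N(u,u)\rangle&=-8\int\tau h(s+s^2)\,d\tau=-2\pi-2,\\
\langle y_0,N(u,u)\rangle&=-\int\operatorname{Re}(i\dot z_0)\,d\tau=0,\\
\langle\dot u,iu\rangle&=4\int\dot\varphi\,d\tau=-2\pi .
\end{aligned}
$$

Hence $R_0/\kappa^2\to-2$.

For $R_1$, subtract the periodic responses at the saddle,

$$
u_p=\frac{i(\Delta f-\bar f)}{1+\Delta^2},\qquad y_p=\frac{\Delta f+\bar f}{1+\Delta^2},\qquad\dot u_p=\Delta y_p .
$$

By (b), the differences $z_1/\kappa-u_p$ and $y-y_p$ decay exponentially, uniformly for small $\Delta$. Their limits are $iz_0^2$ and $-z_0^2$. Integration by parts, with $\int z_0^2\,d\tau=2$ and $\int z_0\,d\tau=\pi$, gives

$$
\frac{R_1}{\kappa}=\kappa\Delta\left[\left\langle\frac{z_1}{\kappa}-u_p,\,if\right\rangle-\langle y-y_p,f\rangle\right]+2\langle\tau\dot z_0,f\rangle\;\longrightarrow\;\frac8\pi-2\pi .
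$$

Therefore $C/\kappa^2\to-1-\frac12(\pi-4/\pi)^2$. Multiplying by $(\kappa\Delta)^2\to4/\pi^2$ gives Eq. (8) and completes the proof of Theorem 2. ∎

### B. The experimental operating point

For $\tau\ge0$, let $\xi=\tau+i\pi/4$ and define

$$
A_j=2e^{i(\Delta\tau-\pi/4)}\sum_{k\ge0}\frac{i^ke^{-(2k+1)\tau}}{(2k+1-i\Delta)^j}\qquad(j=1,2),
$$

$$
B=\Delta A_1-iz_0e^{i\Delta\tau},\qquad
E=i\Delta A_2-e^{i\Delta\tau}\,\frac{\sinh\xi-i\Delta\cosh\xi}{1+\Delta^2}.
$$

Since $\dot A_1=-z_0e^{i\Delta\tau}$ and $\dot A_2=-A_1$, we have $\dot B=-re^{i\Theta}$ and $\dot E=-iB+e^{i\Theta}/r$. The solutions of Eq. (S3) with $a(0)=0$ are then

$$
\begin{aligned}
z_1:&\quad a=\tau+\kappa\operatorname{Im}[E(\tau)-E(0)],& b&=1-h-\kappa\operatorname{Re}B,\\
y:&\quad a=\operatorname{Re}[E(\tau)-E(0)],& b&=\operatorname{Im}B .
\end{aligned}
$$

Write each function as $-ie^{3i\varphi}(m+in)$, so that $m=ra$ and $n=b/r$. Symbols without a subscript refer to $z_1$. Then

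$$
\begin{aligned}
m_\psi&=(2\tau+h)r-hm+5sn+\kappa\sin\Theta-\kappa\Delta m_y,\\
n_\psi&=hn-3sm-sr+\kappa\cos\Theta-\kappa\Delta n_y .
\end{aligned}
$$

We have $R_0=\int J_0\,d\tau$ and $R_1=\kappa\int J_1\,d\tau$, with the even integrands

$$
\begin{aligned}
J_0={}&m_\psi n-n_\psi m+rm(m^2+n^2)-rh\left[m_\psi(3m^2+n^2)+2n_\psi mn\right]\\
&+rs\left[2m_\psi mn+n_\psi(m^2+3n^2)\right],\\
J_1={}&m_\psi\sin\Theta+n_\psi\cos\Theta .
\end{aligned}
$$

The table lists these expressions for $\Delta=2.014$, where $\kappa=0.77007$.

| $\tau$ | $m$ | $n$ | $m_\psi$ | $n_\psi$ | $J_0$ | $J_1$ |
|---|---|---|---|---|---|---|
| 0 | 0 | 0 | 0 | −0.7565 | 0 | −0.7565 |
| 0.25 | 0.0231 | −0.1484 | 0.0176 | −0.7245 | −0.0456 | −0.7113 |
| 0.50 | 0.0815 | −0.2344 | 0.1713 | −0.6427 | −0.1006 | −0.6648 |
| 0.75 | 0.1598 | −0.2372 | 0.3545 | −0.5402 | −0.1109 | −0.5968 |
| 1.00 | 0.2547 | −0.1647 | 0.4681 | −0.4361 | −0.0676 | −0.4066 |
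| 1.25 | 0.3686 | −0.0380 | 0.5048 | −0.3367 | 0.0064 | −0.1094 |
| 1.50 | 0.4977 | 0.1117 | 0.4914 | −0.2457 | 0.0816 | 0.1886 |
| 1.75 | 0.6267 | 0.2469 | 0.4535 | −0.1675 | 0.1397 | 0.3803 |
| 2.00 | 0.7303 | 0.3320 | 0.4073 | −0.1054 | 0.1659 | 0.4187 |
| 2.25 | 0.7808 | 0.3427 | 0.3608 | −0.0605 | 0.1500 | 0.3259 |
| 2.50 | 0.7574 | 0.2732 | 0.3171 | −0.0311 | 0.0996 | 0.1639 |
| 2.75 | 0.6538 | 0.1384 | 0.2769 | −0.0137 | 0.0389 | −0.0010 |
| 3.00 | 0.4824 | −0.0298 | 0.2402 | −0.0047 | −0.0104 | −0.1219 |
| sum over later nodes | | | | | −0.156 | −0.386 |

The last row uses the large-$\tau$ terms of the series, in which $m_\psi\simeq2e^{-\tau}(\tau-0.559)$. The integrands are analytic in a strip and decay exponentially, so the trapezoidal rule converges exponentially in the inverse step size. With step $1/4$, it gives

$$
R_0\approx0.096,\qquad R_1\approx-0.731,\qquad C\approx-0.019 .
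$$

Evaluating the different integrand of Eq. (S11) gives the same $R_0$ to the digits shown. These numbers are hand evaluations of exact formulas and carry no rigorous error bound. The theorems do not depend on them.

## VI. Floquet analysis of the saddle orbit

Let $|\mu|<1$, $0<\Gamma<\beta$, and $\theta=0$. The origin is then a hyperbolic saddle at $F=0$, and it continues to a periodic orbit $z_*$ that is analytic and odd in $F$. Substituting $z_*=Ue^{-i\Delta\tau}+Ve^{i\Delta\tau}+O(F^3)$ into Eq. (1) gives

$$
U=(\Delta-\mu+i\Gamma)\bar V,\qquad\bar V=\frac{iF}{(\Delta+i\Gamma)^2+\beta^2}.
$$

A perturbation $e^{-\Gamma\tau}v$ of this orbit obeys

$$
i\dot v=-(\mu-2|z_*|^2)v-(1-z_*^2)\bar v .
$$

This equation preserves area, so its Floquet exponents are $\pm\sigma$. The multipliers of the saddle orbit are $\beta_{u,s}=e^{(-\Gamma\pm\sigma)T}$, with $T=2\pi/|\Delta|$. The formula of Ref. [14] therefore becomes $\eta=(\Gamma+\sigma)/(4\Gamma)$.

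At $F=0$, the multipliers are simple and the coefficients are constant. The first-order change in $\sigma$ thus depends only on the time average of the $O(F^2)$ change in the coefficients. The averages of $z_*^2$ and $|z_*|^2$ are $2UV$ and $|U|^2+|V|^2$, up to $O(F^4)$. Hence

$$
\sigma^2=|1-2UV|^2-\left(\mu-2|U|^2-2|V|^2\right)^2+O(F^4).
$$

Inserting $\operatorname{Re}(UV)=(\Delta-\mu)|V|^2$ and $|U|^2=[(\Delta-\mu)^2+\Gamma^2]|V|^2$ gives Eq. (10). ∎
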